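# Optimal Regret for Open-Ended Online Stochastic Bin Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Items with i.i.d. sizes from an unknown distribution must be packed on arrival into bins of capacity $B$, and the number of items $T$ is not known in advance. For integer sizes, the algorithm of Gupta and Radovanović uses $O(\sqrt{BT})$ more bins than the offline optimum. For arbitrary sizes, the best known bound is the $O(\sqrt T\log^{3/4}T)$ of Rhee and Talagrand, against Shor's lower bound of $\Omega(\sqrt{T\log T})$. We close both gaps. A single parameter-free algorithm has regret $O(\sqrt{T\log T})$ for every distribution and $O(\sqrt{T\log\min\{B,T\}})$ for integer sizes, and both bounds are optimal. They also hold for any fixed list presented in random order. This algorithm learns from past items. We give a second, distribution-oblivious algorithm with regret $O(\sqrt T\log T)$ for sizes with a known density bound, improving on $O(T^{2/3})$. Its guarantee extends to distributions that change adaptively over time.

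## 1. Introduction

In online bin packing, each arriving item is placed irrevocably in a bin with enough room, and the aim is to use few bins. The problem models cutting orders from stock, loading containers and booking appointments. Against worst-case input, every online algorithm loses a constant factor. Against random input the loss is of lower order, and it is measured by the *regret*: the expected number of bins used beyond the offline optimum.

**Open-ended packing.** An algorithm that knows $T$ can leave bins half empty early on and fill them before the end. It can then achieve regret $O(\sqrt T)$ for every distribution (Liu and Li 2021). An *open-ended* algorithm does not know $T$, so its packing must be good at all times. Shor (1986) showed that this costs $\Omega(\sqrt{T\log T})$. The general upper bound has stood at $O(\sqrt T\log^{3/4}T)$ since Rhee and Talagrand (1993a,b).

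**Distribution-oblivious packing.** Gupta and Radovanović (2020) gave a rule that looks only at the time, the arriving size and the current bin levels. For integer sizes its open-ended regret is at most $\sqrt{8BT}$. For continuous sizes they obtained $O(T^{2/3})$, and they asked for a $\tilde O(\sqrt T)$ bound that tolerates non-i.i.d. input.

We address two questions. *What is the optimal open-ended regret as a function of $B$ and $T$? How close can a distribution-oblivious rule come to it?* We answer the first up to an absolute constant. We answer the second up to a logarithmic factor when a density bound is known.

## 2. Model Notation and Definitions

Item sizes $Y_1,Y_2,\dots$ lie in $(0,B]$. We speak of *integer sizes* when $B$ and all $Y_t$ are integers. The *level* of a bin is the total size of its contents. A list is *exchangeable* if its law is invariant under permutations. This covers both i.i.d. lists and fixed lists in uniformly random order.

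We identify distributions with their distribution functions and write $\|F-G\|=\sup_y|F(y)-G(y)|$. The empirical distribution of the first $t$ items is $\hat F_t$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

**Metric.** Let $N_t^A$ be the number of nonempty bins of algorithm $A$ after $t$ items, and let $N_t^{\mathsf{OPT}}$ be the offline minimum. The regret is $\mathbf E[N_T^A-N_T^{\mathsf{OPT}}]$. For i.i.d. items from $F$, put $b(F)=\lim_T\mathbf E[N_T^{\mathsf{OPT}}]/T$.

**Configuration LP.** Suppose $F$ consists of finitely many types $J\in\mathcal P$, with sizes $q_J$ and probabilities $p_J$. A *configuration* is a vector $x\in\mathbb Z_{\ge0}^{\mathcal P}$ with $\sum_Jx(J)q_J\le B$. We view it as a bin divided into *slots*. It is standard that
$$b(F)=\min\Big\{\sum_x\alpha_x:\ \sum_x\alpha_x\,x(J)=p_J\ \text{ for all }J,\ \ \alpha\ge0\Big\}.\tag{1}$$
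A basic optimal solution uses at most $|\mathcal P|$ configurations.

**Proposition 1.**

(a) Every list satisfies $T\,b(\hat F_T)\le N_T^{\mathsf{OPT}}$. For i.i.d. items, $T\,b(F)\le\mathbf E[N_T^{\mathsf{OPT}}]$.

(b) For all $F$ and $G$, $b(F)\le b(G)+\|F-G\|$.

(c) For i.i.d. items, $\mathbf E\|\hat F_n-F\|\le2/\sqrt n$. For an exchangeable list and $n\le t$, $\mathbf E\|\hat F_n-\hat F_t\|\le2/\sqrt n$.

Proofs omitted from the main text appear in the Appendix.

## 3. Prior Work and Our Contributions

**Distribution-aware and learning-based packing.** Shor (1991) matched his lower bound with an algorithm designed for the uniform distribution. Rhee and Talagrand obtained $O(\sqrt T\log^{3/4}T)$ for every distribution, first known (1993a) and then unknown (1993b). They match real items to proxy items by up-right matching, for which the exponent $3/4$ is tight (Shor 1986, Leighton and Shor 1989).

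With $T$ known, Liu and Li (2021) obtain $O(\sqrt T)$ for i.i.d. and random-order input. With both $T$ and a discrete $F$ known, Banerjee and Freund (2020) obtain an instance-dependent constant. Ayyadevara et al. (2022) give a multiplicative $(1+\varepsilon)$ guarantee.

**Distribution-oblivious packing.** The Sum-of-Squares rule (Csirik et al. 2006) has regret $O(\sqrt{BT})$ on perfectly packable integer distributions and needs learning to handle the others. The primal-dual rule of Gupta and Radovanović (2020) achieves $\mathbf E[N_T]\le T\,b(F)+\sqrt{8BT}$ for all integer distributions.

### 3.1 Main Ideas and Results

Up-right matching arises when slots are produced on a schedule and each item must find one that already exists. We instead fix an infinite plan of bins and let items enter bins ahead of schedule. The cost at time $t$ then depends only on the number of items of each type at that time. We keep these numbers close to the plan by rounding items up slightly, using feedback at every dyadic scale.

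| Setting ($T$ unknown) | Previous upper bound | This paper |
|---|---|---|
| i.i.d., integer sizes | $O(\sqrt{BT})$, $O(\sqrt T\log^{3/4}T)$ | $\Theta(\sqrt{T\log\min\{B,T\}})$, Theorems 1–2 |
| i.i.d., arbitrary sizes | $O(\sqrt T\log^{3/4}T)$ | $\Theta(\sqrt{T\log T})$, Theorems 1–2 |
| bounded density, oblivious rule | $O(T^{2/3})$ | $O(\sqrt T\log T)$, Theorem 3 |

Several ingredients come from earlier work.

- Spreading corrections over dyadic scales so that they add in quadrature goes back to Ajtai, Komlós and Tusnády (1984) and Shor (1991). Our balancing lemma is a form of Shor's result suited to general packings.
- Feedback from the signs of Haar coefficients appears in Dwivedi et al. (2019).
- Randomized sequential ranks are familiar from conformal prediction (Vovk et al. 2005).
- The rate in our lower bound is Shor's, and discrete uniform distributions were studied by Coffman et al. (1991). We include a proof to obtain the joint dependence on $B$ and $T$. It follows the method of Ambrosio, Stra and Trevisan (2019), as simplified by Bobkov and Ledoux (2021).
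- Section 5 uses the smoothed adversaries of Haghtalab et al. (2021) and a minimax argument in the style of Abernethy et al. (2009).

## 4. Online Stochastic Bin Packing with i.i.d. or Exchangeable Arrivals

### 4.1 Preliminaries

Write $\oplus$ for addition modulo 1, with values in $(0,1]$.

#### 4.1.1 From items to uniform labels

Order the items by size, breaking ties with independent uniform keys. Let $R_t$ be the rank of item $t$ among the first $t$ items. Put $U_t=(R_t-\zeta_t)/t$, where the $\zeta_t$ are independent and uniform on $[0,1)$.

Fix $n$ and call the first $n$ items the *sample*. Let $y_1\le\dots\le y_n$ be its sizes, and put $q(z)=y_{\lceil nz\rceil}$ for $z\in(0,1]$. For $t>n$, let $r_{i,t}$ be the rank of the $i$th smallest sample item among the first $t-1$ items. The *label* $V_t$ of item $t$ is defined by
$$\Delta_t=\max_{i\le n}\Big(\frac in-\frac{r_{i,t}}t\Big),\qquad V_t=U_t\oplus\Delta_t.\tag{2}$$

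**Lemma 1.** For an exchangeable list, the labels $V_{n+1},V_{n+2},\dots$ are i.i.d. uniform on $(0,1]$, and $\Pr[Y_t>q(V_t)]\le3/\sqrt n$.

#### 4.1.2 Balancing the labels

The procedure $\mathsf{Balance}(n,L)$ turns each label $V$ into an output $W$ that is rarely smaller. It requires $L\ge1$ and $m:=2^L\le\sqrt n/2$. Its parameters are
$$\epsilon=\sqrt{L/n},\qquad\delta=1/(2\sqrt L).$$

A dyadic interval $((k-1)2^{-j},k2^{-j}]\subseteq(0,1]$ has *depth* $j$. We call it a *node* if $j<L$ and a *cell* if $j=L$. Each node $I$ has:

- a midpoint $z_I$;
- a tent function $\Lambda_I$, equal to 1 at $z_I$, zero outside $I$, continuous, and affine on each half of $I$;
- a counter $D_I$, equal to the number of outputs so far in the left half of $I$ minus the number in the right half.

At each step, set $w_0\equiv\epsilon$. For $j=0,\dots,L-1$ and nodes $I$ of depth $j$, set
$$\gamma_I=\delta\min\{\epsilon,w_j(z_I)\},\qquad w_{j+1}=w_j+\sum_{I\text{ of depth }j}\operatorname{sgn}(D_I)\,\gamma_I\,\Lambda_I,\tag{3}$$
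where $\operatorname{sgn}0=0$. The function $G(z)=z+\epsilon-w_L(z)$ is an increasing bijection of $[0,1]$, as Appendix A.3 shows. On input $V$, the procedure outputs $W=G^{-1}(V\oplus\epsilon)$.

Before its first real input, the procedure processes $t_0$ artificial uniform inputs, where $t_0$ is uniform on $\{0,\dots,n-1\}$. Let $X_t(J)$ be the number of the first $t$ real outputs that lie in $J$. Call a partition of $(0,1]$ *admissible* if it is the partition into cells, or if it consists of at most $m^{1/4}$ intervals.

**Lemma 2.** Suppose the inputs $V_1,V_2,\dots$ are i.i.d. uniform. For every $t\le n$, the quantity
$$\Gamma_L=\#\{s\le t:W_s<V_s\}+\sup_{\mathcal P\text{ admissible}}\ \sum_{J\in\mathcal P}\big|X_t(J)-t|J|\big|$$
satisfies $\mathbf E[\Gamma_L]\le22\sqrt{nL}$.

Informally, each counter is pushed toward zero at rate about $1/\sqrt n$, which keeps it near $\sqrt n\,|I|$. The $L$ tents above a point have symmetric signs, so their sum is about $\sqrt{L/n}$ rather than $L/\sqrt n$. Scaling $\gamma_I$ by the remaining slack $w_j$ keeps $w_L$ positive.

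### 4.2 The Rank–Balance–Plan algorithm

**Algorithm 1 ($\mathsf{RBP}$).** Put each of the first 16 items in its own bin. For $n=16,32,64,\dots$, phase $n$ packs items $n+1,\dots,2n$ into new bins, using the first $n$ items as the sample.

1. *Choose the types.* Let $K_n$ be the number of distinct sample sizes. Let $L'$ be the least power of two with $2^{L'}\ge K_n^4$, and let $L_n=\lfloor\log_2(\sqrt n/2)\rfloor$.
   - If $L'\le L_n$, take $L=L'$ and let $\mathcal P$ consist of the level sets of $q$.
   - Otherwise take $L=L_n$ and let $\mathcal P$ consist of the cells.

   Give type $J\in\mathcal P$ the size $q_J=\max_Jq$ and the probability $|J|$. Call this distribution $F_{\mathcal P}$.
2. *Plan.* Find a basic optimal solution $\alpha$ of (1) for $F_{\mathcal P}$. For each $x$ with $\alpha_x>0$, plan an infinite sequence of bins of configuration $x$, the $k$th of which is *due* at time $(k-1)/\alpha_x$. A planned bin costs nothing while it is empty.
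3. *Pack.* When item $t$ arrives, compute $V_t$ by (2) and pass it to $\mathsf{Balance}(n,L)$. Let $J\in\mathcal P$ contain the output. If $Y_t\le q_J$, put the item in a free slot of type $J$ with the earliest due time. Otherwise *reject* the item and give it its own bin.

**Running time.** Each phase solves one LP with at most $\sqrt n/2$ equality constraints. For integer sizes this takes time polynomial in $B$ and $n$, by the flow formulation of Csirik et al. (2006). The remaining work is polynomial in $n$.

**Performance analysis.** The algorithm is told neither $T$, nor the distribution, nor the number $K$ below.

**Theorem 1 (Upper bound).** Let $Y_1,\dots,Y_T$ be exchangeable and almost surely contain at most $K\le T$ distinct sizes. Then
$$\mathbf E[N_T^{\mathsf{RBP}}]\le\mathbf E[N_T^{\mathsf{OPT}}]+C\sqrt{T\log(1+K)}.$$
For i.i.d. items from $F$, the same bound holds with $T\,b(F)$ in place of $\mathbf E[N_T^{\mathsf{OPT}}]$. One may always take $K=T$, and for integer sizes one may take $K=\min\{B,T\}$.

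**Theorem 2 (Lower bound).** There is an absolute constant $K_0$ with the following property. For all integers $B,T\ge K_0$ there is a distribution $F$ on $\{1,\dots,B-1\}$ such that every online algorithm $A$, even a randomized one that knows $F$, satisfies
$$\max_{t\le T}\mathbf E[N_t^A-N_t^{\mathsf{OPT}}]\ge c\sqrt{T\log\min\{B,T\}}.$$

Taking $B=T$ and rescaling gives the lower bound $c\sqrt{T\log T}$ for arbitrary sizes.

### 4.3 Proof of Theorem 1

Fix a phase $n<T$, and let $t=\min\{n,T-n\}$ be the number of its items that arrive. The partition $\mathcal P$ is admissible in both cases of Step 1. The phase uses three kinds of nonempty bins.

*Bins of rejected items.* If an item has $Y\le q(V)$ and $V\le W$, then $Y\le q(W)\le q_J$, and it is not rejected.

*Planned bins due by time $t$.* Configuration $x$ has $\lfloor t\alpha_x\rfloor+1$ such bins. Altogether there are at most $t\,b(F_{\mathcal P})+|\mathcal P|$ of them. By (1), they contain at least $t|J|$ slots of each type $J$.

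*Planned bins due later.* Slots of each type are used in order of due time. So at most $(X_t(J)-t|J|)^+$ items of type $J$ lie in such bins.

The phase therefore uses at most
$$t\,b(F_{\mathcal P})+|\mathcal P|+\#\{\text{items of the phase with }Y>q(V)\}+\Gamma_L\tag{4}$$
bins. We bound these terms in turn.

In the first case of Step 1, $F_{\mathcal P}=\hat F_n$. In the second, $\|F_{\mathcal P}-\hat F_n\|\le2^{-L_n}\le4/\sqrt n$. By Proposition 1(b,c), the first term of (4) has mean at most $t\,\mathbf E[b(\hat F_T)]+6\sqrt n$. The second term is at most $\sqrt n/2$. By Lemma 1, the third has mean at most $3\sqrt n$.

The last term needs care, because the labels are not independent of the sample sizes, which determine $\mathcal P$ and $L$. The supremum in $\Gamma_L$ already covers the choice of $\mathcal P$. For $L$, note that it is a power of two or equal to $L_n$, and that always
$$L\le\bar L:=\min\big\{L_n,\ \max\{1,8\log_2K\}\big\}.$$
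Run $\mathsf{Balance}(n,\ell)$ on the same labels for every such value $\ell\le\bar L$. Then $\Gamma_L\le\sum_\ell\Gamma_\ell$, and Lemmas 1 and 2 give
$$\mathbf E[\Gamma_L]\le22\sum_\ell\sqrt{n\ell}\le110\sqrt{n\bar L}.$$

Thus the phase uses at most $t\,\mathbf E[b(\hat F_T)]+C\sqrt{n\log(1+K)}$ bins in expectation. The values of $\sqrt n$ sum over the phases to at most $4\sqrt T$. Including the first 16 items,
$$\mathbf E[N_T^{\mathsf{RBP}}]\le T\,\mathbf E[b(\hat F_T)]+C\sqrt{T\log(1+K)}.$$
Proposition 1(a) gives the first claim. For i.i.d. items, Proposition 1(b,c) gives $T\,\mathbf E[b(\hat F_T)]\le T\,b(F)+2\sqrt T$, and the second claim follows. ∎

## 5. Analysis for Non-stationary Input Sequences

Algorithm 1 relies on its sample being representative of later items. We now give a rule that uses no sample.

**Model.** Let $\nu$ be a known measure on $(0,B]$ of finite total mass $M\ge1$. The input is *$\nu$-dominated* if, for every $t$, the conditional law $F_t$ of $Y_t$ given the past satisfies $F_t(E)\le\nu(E)$ for all Borel sets $E$. The laws $F_t$ may be chosen adaptively.

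**Algorithm 2.** For $n=1,2,4,\dots$, phase $n$ packs the next $n$ items into new bins. Using quantiles of $\nu$, choose a finite set $S\ni B$ such that each open gap between consecutive points of $S\cup\{0\}$ has $\nu$-mass at most $1/\sqrt n$. Round every size up to $S$, and let $\nu'$ be the image of $\nu$ under this rounding.

The state $\mathbf N$ is the multiset of rounded levels of the phase's bins, and $|\mathbf N|$ is their number. Let $\mathcal U(\mathbf N,y)$ be the set of states reachable by packing an item of size $y$. Define $\Phi_n(\mathbf N)=|\mathbf N|$ and
$$\Phi_{t-1}(\mathbf N)=\max\Big\{|\mathbf N|,\ \max_{p\le\nu'}\Big[\sum_{y\in S}p(y)\min_{\mathbf N'\in\mathcal U(\mathbf N,y)}\Phi_t(\mathbf N')-b(p)\Big]\Big\},\tag{5}$$
where $p$ ranges over probability vectors on $S$. Place the $t$th item of the phase so as to minimize $\Phi_t$.

Like the continuous-size rule of Gupta and Radovanović, this rule depends only on the time, the item and the rounded levels of the open bins. Unlike theirs, it needs $\nu$, and we do not know how to evaluate it efficiently.

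**Theorem 3.** On every $\nu$-dominated input, Algorithm 2 satisfies
$$\mathbf E[N_T]\le\sum_{t=1}^T\mathbf E[b(F_t)]+C\sqrt{MT}\log(2T).$$

The distributions treated by Gupta and Radovanović have atoms on the integers and a density bounded by $D$. They are dominated by a measure with $M\le B(1+D)$. For these, Theorem 3 and Proposition 1(a) give regret $O(\sqrt{B(1+D)T}\log T)$, compared with their $O((D+\sqrt B)T^{2/3})$.

The proof rests on the following lemma.

**Lemma 3.** For every finite $S\subset(0,B]$ and every measure $\nu'$ on $S$ of mass $M\ge1$, we have $\Phi_0(\emptyset)\le C\sqrt{Mn}\log(2n)$.

*Proof of Theorem 3.* Index time within a phase, and let $F'_t$ be the rounded version of $F_t$. Then $F'_t\le\nu'$ as measures, and $\|F'_t-F_t\|\le1/\sqrt n$. By (5) and Proposition 1(b),
$$\mathbf E[\Phi_t(\mathbf N_t)\mid\text{past}]\le\Phi_{t-1}(\mathbf N_{t-1})+b(F_t)+1/\sqrt n.$$
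Sum over the steps of the phase, use $|\mathbf N_t|\le\Phi_t(\mathbf N_t)$ and Lemma 3, and then sum over the phases. ∎

For i.i.d. input, a few marked bins can replace knowledge of $\nu$.

**Corollary 1.** There is a variant of Algorithm 2 whose only additional memory is a mark on $\lceil\sqrt n\rceil$ single-item bins in phase $n$, and whose regret is $O(\sqrt T\log^{3/2}(2T))$ for every distribution $F$.

*Proof.* Put the first $R=\lceil\sqrt n\rceil$ items of the phase alone in marked bins. Let $S$ consist of their sizes and $B$. Put $\beta=3\log(2n)/R$ and $\nu'(\{y\})=(k_y+1)\beta$, where $k_y$ is the number of marked items of size $y$. Then $1\le M\le9\log(2n)$.

Represent the marked items as images under $F^{-1}$ of $R$ independent uniform points. The $R+1$ spacings of these points are all at most $\beta$, except with probability at most $(R+1)e^{-\beta R}\le1/n$. When they are, the rounded law $F'$ is dominated by $\nu'$ and $\|F'-F\|\le\beta$. The preceding proof then bounds the excess of the phase over $b(F)$ per item by $R+1+n\beta+C\sqrt{Mn}\log(2n)$. Sum over the phases and apply Proposition 1(a). ∎

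## 6. Discussion and Open Questions

Theorems 1 and 2 determine the minimax open-ended regret. Together with Liu and Li (2021), they show that ignorance of the horizon costs a factor of order $\sqrt{\log\min\{B,T\}}$ in the guarantee. Ignorance of the distribution costs only a constant factor.

**Open questions.**

1. **Oblivious and optimal.** Our optimal algorithm is learning-based. Algorithm 2 loses a factor $\sqrt{\log T}$ and needs a dominating measure, while Corollary 1 keeps a small sample. We have not shown that a rule depending only on bin levels can attain the optimal rate for every distribution.
2. **Efficiency.** Can the function $\Phi_t$ in (5) be replaced by an explicit potential that is fast to minimize?
3. **Unrestricted drift.** For integer sizes and arbitrary $F_t$, can the excess over $\sum_tb(F_t)$ be made $\sqrt T\operatorname{polylog}B$?

## References

- Abernethy, J., A. Agarwal, P. Bartlett, A. Rakhlin (2009). A stochastic view of optimal regret through minimax duality. *COLT*.
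- Acerbi, E., N. Fusco (1984). Semicontinuity problems in the calculus of variations. *Arch. Rational Mech. Anal.* 86.
- Ajtai, M., J. Komlós, G. Tusnády (1984). On optimal matchings. *Combinatorica* 4.
- Ambrosio, L., F. Stra, D. Trevisan (2019). A PDE approach to a 2-dimensional matching problem. *Probab. Theory Related Fields* 173.
- Ayyadevara, N., R. Dabas, A. Khan, K. V. N. Sreenivas (2022). Near-optimal algorithms for stochastic online bin packing. arXiv:2205.03622.
- Banerjee, S., D. Freund (2020). Uniform loss algorithms for online stochastic decision-making with applications to bin packing. *SIGMETRICS*.
- Bobkov, S., M. Ledoux (2021). A simple Fourier analytic proof of the AKT optimal matching theorem. arXiv:1909.06193.
- Coffman, E. G., et al. (1991). Fundamental discrepancies between average-case analyses under discrete and continuous distributions: A bin packing case study. *STOC*.
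- Csirik, J., D. Johnson, C. Kenyon, J. Orlin, P. Shor, R. Weber (2006). On the Sum-of-Squares algorithm for bin packing. *J. ACM* 53.
- Dwivedi, R., O. Feldheim, O. Gurel-Gurevich, A. Ramdas (2019). The power of online thinning in reducing discrepancy. arXiv:1608.02895.
- Freedman, D. (1975). On tail probabilities for martingales. *Ann. Probab.* 3.
- Gupta, V., A. Radovanović (2020). Interior-point-based online stochastic bin packing. *Oper. Res.* 68. arXiv:1211.2687.
- Haghtalab, N., T. Roughgarden, A. Shetty (2021). Smoothed analysis with adaptive adversaries. arXiv:2102.08446.
- Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.
- Leighton, T., P. Shor (1989). Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. *Combinatorica* 9.
- Liu, S., X. Li (2021). Online bin packing with known $T$. arXiv:2112.03200.
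- Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18.
- Rhee, W., M. Talagrand (1993a). On line bin packing with items of random size. *Math. Oper. Res.* 18.
- Rhee, W., M. Talagrand (1993b). On-line bin packing of items of random sizes, II. *SIAM J. Comput.* 22.
- Shor, P. (1986). The average-case analysis of some on-line algorithms for bin packing. *Combinatorica* 6.
- Shor, P. (1991). How to pack better than Best Fit: Tight bounds for average-case on-line bin packing. *FOCS*.
- Vovk, V., A. Gammerman, G. Shafer (2005). *Algorithmic Learning in a Random World*. Springer.

## Appendix A. Proofs

### A.1 Proof of Proposition 1

(a) Any packing of the list, divided by $T$, is feasible in (1) for $\hat F_T$. The second inequality holds because $\mathbf E[N_T^{\mathsf{OPT}}]$ is subadditive in $T$.

(b) Let $\Delta=\|F-G\|$ and let $U$ be uniform. Then $F^{-1}(U)\le G^{-1}(U\oplus\Delta)$ unless $U+\Delta>1$. Couple two lists item by item in this way, and give the exceptional items their own bins.

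(c) For $k$ i.i.d. items, Massart (1990) proves
$$\Pr[\|\hat F_k-F\|>a]\le2e^{-2ka^2}.\tag{6}$$
Integrating gives the first bound. In the exchangeable case, condition on the multiset of the first $t$ items. The first $n$ are then a sample without replacement. The mean of a convex function of a sample sum can only increase when sampling is with replacement (Hoeffding 1963, Theorem 4, whose proof applies to vector-valued sums). The second bound therefore follows from the first. ∎

### A.2 Proof of Lemma 1

After tie-breaking, the relative order of the items is a uniformly random permutation. Hence the $R_t$ are independent, $R_t$ is uniform on $\{1,\dots,t\}$, and the $U_t$ are i.i.d. uniform. The shift $\Delta_t\in(0,1)$ is a function of $R_1,\dots,R_{t-1}$. So $V_t$ is uniform given $U_1,\dots,U_{t-1}$, which determine all earlier labels.

Suppose $U_t+\Delta_t\le1$, and let $i=\lceil nV_t\rceil$. Then $U_t\le i/n-\Delta_t\le r_{i,t}/t$, so $R_t\le r_{i,t}$. Thus item $t$ precedes the $i$th smallest sample item, and $Y_t\le y_i=q(V_t)$.

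The failure probability is therefore at most $\mathbf E[\Delta_t]$. We have
$$\Delta_t\le\max_i\Big|\frac in-\frac{r_{i,t}}{t-1}\Big|+\frac1t.$$
Apply Proposition 1(c) to the exchangeable list of ranks among the first $t-1$ items. This gives $\mathbf E[\Delta_t]\le2/\sqrt n+1/t\le3/\sqrt n$. ∎

### A.3 Proof of Lemma 2

**Step 1: the procedure is well defined.** By induction, $w_j$ is positive, and affine on each interval $I$ of depth $j$. Indeed, these properties give $w_j\ge w_j(z_I)\Lambda_I$ on $I$, and hence
$$|w_{j+1}-w_j|\le\delta w_j.\tag{7}$$
Also $w_L(0)=w_L(1)=\epsilon$, and
$$|w_L'|\le\sum_{j<L}\delta\epsilon\,2^{j+1}\le m/\sqrt n\le1/2.$$
So $G$ is a distribution function on $[0,1]$ with density in $[1/2,3/2]$. Given the past, the output $W$ has law $G$.

If $V+\epsilon\le1$, then $W=V+w_L(W)>V$. The first term of $\Gamma_L$ thus has mean at most $n\epsilon=\sqrt{nL}$.

**Step 2: the feedback is rarely weak.** In Steps 2 and 3, time counts artificial and real inputs together, starting from zero counters.

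Tents below a node $I$ vanish at its endpoints and midpoint. So the left and right halves of $I$ receive the next output with probabilities
$$\tfrac12G(I)-\operatorname{sgn}(D_I)\gamma_I\qquad\text{and}\qquad\tfrac12G(I)+\operatorname{sgn}(D_I)\gamma_I.\tag{8}$$
Here the mass $G(I)$ and the amplitude $\gamma_I$ depend only on the counters of the strict ancestors of $I$.

Consequently, along a path $I_0\supset\dots\supset I_j$ from the root, the vector $(D_{I_0},\dots,D_{I_j})$ is a Markov chain. Its transition law and its initial state are invariant under changing the sign of the last coordinate. At every fixed time, $D_{I_j}$ is therefore symmetric given the counters of its ancestors.

Fix a time and a point $z\in I_j$. By (7), $w_{j+1}(z)=w_j(z)(1+\theta\operatorname{sgn}D_{I_j})$, where $w_j(z)$ and $\theta\in[0,\delta]$ are determined by the ancestors. Since $\delta\le1/2$,
$$\mathbf E[w_{j+1}(z)^{-2}]\le\frac{1+\delta^2}{(1-\delta^2)^2}\,\mathbf E[w_j(z)^{-2}]\le e^{4\delta^2}\,\mathbf E[w_j(z)^{-2}].$$
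As $4\delta^2L=1$, we get $\mathbf E[w_j(z)^{-2}]\le e/\epsilon^2$ for all $j\le L$. Hence, at every time,
$$\mathbf E[\gamma_I^{-2}]\le\frac{1+e}{(\delta\epsilon)^2}\le16n.\tag{9}$$

**Step 3: the counters are small.** By (8) and $G(I)\le\frac32|I|$, the conditional expected change of $D_I^4$ in one step is at most
$$-8\gamma_I|D_I|^3+9|I|D_I^2+\tfrac32|I|.$$
Let $\langle\cdot\rangle$ denote expectation averaged over the times $0,\dots,2n-1$, and put $v=\langle D_I^2\rangle$. Since $D_I$ starts at zero, summing the changes gives
$$8\langle\gamma_I|D_I|^3\rangle\le|I|\big(9v+\tfrac32\big).$$
Hölder's inequality and (9) give
$$v^3\le\langle\gamma_I|D_I|^3\rangle^2\,\langle\gamma_I^{-2}\rangle\le\tfrac14\,n|I|^2\big(9v+\tfrac32\big)^2.$$
If $v\ge1$, it follows that $v\le28n|I|^2$. The same bound holds if $v<1$, because $|I|\ge2/m\ge4/\sqrt n$.

**Step 4: the cell counts.** Let $f_\tau$ be the function that equals, on each cell, $m$ times the number of outputs in that cell up to time $\tau$. Its mean is $\tau$, and its normalized Haar coefficients are $D_I/\sqrt{|I|}$. By Parseval's identity,
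$$\langle\|f_\tau-\tau\|_1^2\rangle\le\sum_I\frac{\langle D_I^2\rangle}{|I|}\le28n\sum_I|I|=28nL.$$
Each of $t_0$ and $t_0+t$ is uniform on $n$ of the $2n$ times and is independent of the chain. At each of them, $\mathbf E\|f_\tau-\tau\|_1\le\sqrt{56nL}$. Subtracting,
$$\mathbf E\sum_{\text{cells }Q}|X_t(Q)-t/m|\le15\sqrt{nL}.\tag{10}$$

**Step 5: partitions into few intervals.** The function $G$ is affine on cells and depends only on which cells the earlier outputs fell in. Given the sequence of cells, the positions within them are therefore independent and uniform. Put
$$Z=\max_Q\ \sup_z\ \Big|X_t(Q\cap(0,z])-m\,|Q\cap(0,z]|\,X_t(Q)\Big|.$$
Integrating (6) gives $\mathbf E[Z^4]\le\sum_Q\mathbf E[X_t(Q)^2]$. Each $X_t(Q)$ is stochastically dominated by a binomial variable of mean $3n/(2m)\ge1$. So $\mathbf E[Z^4]\le9n^2/(2m)$, and $\mathbf E[Z]\le\frac32\sqrt n\,m^{-1/4}$.

Every interval $J$ inside a cell $Q$ satisfies
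$$\big|X_t(J)-t|J|\big|\le2Z+m|J|\cdot|X_t(Q)-t/m|,$$
and the term $2Z$ is unnecessary when $J=Q$. Cut a partition with at most $m^{1/4}$ intervals at the cell boundaries. At most $2m^{1/4}$ of the pieces are not whole cells. The supremum in $\Gamma_L$ therefore exceeds the sum in (10) by at most $4m^{1/4}Z$, whose mean is at most $6\sqrt n$.

Adding the three contributions gives $\mathbf E[\Gamma_L]\le(1+15+6)\sqrt{nL}$. ∎

### A.4 Proof of Theorem 2

Put $n=\lfloor T/2\rfloor$, $m=\lfloor\min\{B/8,\sqrt n\}\rfloor$, and $a_i=\lfloor B/3\rfloor+i$ for $1\le i\le m$. Item $s$ has a uniform index $i_s\in\{1,\dots,m\}$ and an independent uniform sign $\sigma_s$. It is *small*, of size $a_{i_s}$, if $\sigma_s=1$. Otherwise it is *large*, of size $B-a_{i_s}$.

A bin holds at most two items, and never two large ones. A small item of index $i$ fits with a large item of index $j$ exactly when $i\le j$. Thus $b(F)=1/2$. Rounding up a basic solution of (1) and using Proposition 1,
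$$\mathbf E[N_t^{\mathsf{OPT}}]\le t\,\mathbf E[b(\hat F_t)]+2m\le t/2+4\sqrt T\qquad(t\le T).$$
It therefore suffices to prove that
$$H:=\frac1n\sum_{t=1}^{2n}\Big(N_t^A-\frac t2\Big)\quad\text{satisfies}\quad\mathbf E[H]\ge c\sqrt{n\log m}.$$

**Step 1: a dual bound.** Put $\omega_s=(2n+1-s)/n$, and consider the packing at time $2n$. A bin holding items $s$ and $s'$ contributes $|s-s'|/(2n)$ to $H$. A bin holding only item $s$ contributes $\omega_s/2$.

Let $h$ be a 1-Lipschitz function of mean zero on the torus $(\mathbb R/\mathbb Z)^2$, so that $|h|\le1$. For $z\in(0,1]$, define
$$g(z,s)=\tfrac18\min\{1,\omega_s\}\,\big(z-2+h(z,s/n)\big).$$
Then $-\omega_s/2\le g\le0$. Moreover, $g$ is nondecreasing in $z$ and $1/(2n)$-Lipschitz in $s$.

Give item $s$ the weight $\sigma_sg(i_s/m,s)$. By these properties, the weight of every bin is at most its contribution to $H$. So $H$ is at least the total weight, for every $h$. Choose $h$ as a function of the first $n$ items. The later items and the terms $z-2$ then contribute zero in expectation. With $P_s=(i_s/m,s/n)$, we obtain
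$$\mathbf E[H]\ge\frac18\,\mathbf E\sup_h\sum_{s\le n}\sigma_sh(P_s).\tag{11}$$

**Step 2: a smooth test function.** Let $\ell=\lfloor m/2\rfloor$. Let $\kappa$ be the Fejér kernel on the torus, the probability density with Fourier coefficients $\hat\kappa(k)=\prod_{r=1}^2(1-|k_r|/\ell)^+$. Put
$$\psi(p)=\sum_{k\ne0}\frac{\hat\kappa(k)}{4\pi^2|k|^2}e^{2\pi ik\cdot p},\qquad f=\sum_{s\le n}\sigma_s\,\psi(\cdot-P_s),\qquad\rho^2=n\int|\nabla\psi|^2.$$
The Laplacian of $\psi$ is $1-\kappa$. Summing the Fourier series gives $\|\nabla\psi\|_\infty\le m$ and $\rho^2\ge cn\log m$. In particular, $\rho^2\ge n\ge m^2$ once $K_0$ is large.

Fix $p$ and let $v=\sum_{s\le n}|\nabla\psi(p-P_s)|^2$. The trigonometric polynomial $|\nabla\psi|^2$ has degree less than $m$ in each variable, so its average over any translate of the $m\times n$ grid equals its integral. Hence $\mathbf E[v]=\rho^2$, and by independence $\operatorname{Var}v\le m^2\rho^2\le\rho^4$. Averaging over the signs gives
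$$\mathbf E|\nabla f(p)|^2=\rho^2,\qquad\mathbf E|\nabla f(p)|^4\le3\,\mathbf E[v^2]\le6\rho^4.\tag{12}$$

**Step 3: truncation.** We use the Lipschitz truncation theorem (Acerbi and Fusco 1984; see Ambrosio et al. 2019, Lemma 5.1). For a smooth $f$ on the torus and $\lambda>0$, it gives a $\lambda$-Lipschitz function $f_\lambda$ such that $E=\{f_\lambda\ne f\}$ has measure at most $C\lambda^{-2}\int|\nabla f|^2$.

The two gradients agree almost everywhere off $E$. By (12) and Hölder's inequality,
$$\mathbf E\int\nabla f\cdot\nabla f_\lambda\ \ge\ \rho^2-\mathbf E\int_E\big(|\nabla f|^2+\lambda|\nabla f|\big)\ \ge\ \rho^2\Big(1-C\frac\rho\lambda-C\sqrt{\frac\rho\lambda}\Big).$$
Take $\lambda$ to be a large constant multiple of $\rho$, so that the right side is at least $\rho^2/2$.

The function $h=(\kappa*f_\lambda-\int f_\lambda)/\lambda$ is 1-Lipschitz with mean zero. Integration by parts gives
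$$\sum_{s\le n}\sigma_sh(P_s)=\frac1\lambda\int\nabla f\cdot\nabla f_\lambda.$$
By (11), $\mathbf E[H]\ge c\rho\ge c\sqrt{n\log m}$. ∎

### A.5 Proof of Lemma 3

We first prove a chaining bound.

**Lemma 4.** Let $n$ be a power of two. Let $\xi_1,\dots,\xi_n$ be adapted random measures on $(0,1]$, each of mass at most 1. Suppose their conditional means $\bar\xi_t$ have densities at most $a\le n$. Then
$$\mathbf E\sup_{0\le\theta_1\le\dots\le\theta_n\le1}\Big|\sum_t(\xi_t-\bar\xi_t)(\theta_t,1]\Big|\le C\sqrt{an}\,\log(2n).$$

*Proof.* If $an<1$, the left side is at most $2an$. So assume $an\ge1$, and choose $k^*$ with $2^{k^*}\le\sqrt{an}<2^{k^*+1}$.

For sequences $\phi\le\phi'$, write $Z(\phi,\phi')=\sum_t(\xi_t-\bar\xi_t)(\phi_t,\phi'_t]$. For fixed sequences, this is a martingale sum with increments in $[-1,1]$ and total conditional variance at most $a\sum_t(\phi'_t-\phi_t)$. By Freedman's (1975) inequality, if $R$ such sums have variance bound $v$, their maximum absolute value has mean at most $C(\sqrt{v\log2R}+\log2R)$.

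For $k\le k^*$, divide time into $2^k$ equal blocks. On each block, define two approximations to $\theta$:

- $\theta^k$ is the first value of $\theta$ in the block, rounded down to a multiple of $2^{-k}$.
- $\tilde\theta^k$ is the value of $\theta^k$ on the next block plus $2^{-k}$, capped at 1. On the last block it is 1.

Then
$$\theta^k\le\theta\le\tilde\theta^k,\qquad\sum_t(\tilde\theta^k_t-\theta^k_t)\le2n2^{-k}.$$
There are at most $4^{2^k}$ possible sequences $\theta^k$. Each determines $\tilde\theta^k$ and $\theta^{k-1}\le\theta^k$.

It follows that each of $|Z(\theta^0,1)|$, $|Z(\theta^{k-1},\theta^k)|$ and $|Z(\theta^k,\tilde\theta^k)|$ has expected supremum at most $C(\sqrt{an}+2^k)\le C\sqrt{an}$. Finally, the measures are nonnegative, so
$$|Z(\theta^{k^*},\theta)|\le Z(\theta^{k^*},\tilde\theta^{k^*})+4an2^{-k^*}.$$
Adding these $O(\log2n)$ terms proves the lemma. ∎

We now prove Lemma 3. Since $\Phi_0(\emptyset)\le n$, we may assume $M\le n$.

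**An adversary.** In state $\mathbf N_t$, the adversary stops if $\Phi_t(\mathbf N_t)=|\mathbf N_t|$. Otherwise it draws the next item from a maximizer $p_{t+1}$ in (5). Let $\tau\le n$ be the stopping time.

Against any packing rule, $\Phi_t(\mathbf N_t)-\sum_{s\le t}b(p_s)$ is a submartingale up to $\tau$. Hence
$$\Phi_0(\emptyset)\le\mathbf E\Big[|\mathbf N_\tau|-\sum_{s\le\tau}b(p_s)\Big].\tag{13}$$
The rule may use $p_t$, which is a function of the time and the state.

**A reference rule.** Say that a size has *class* $j\ge0$ if it lies in $(2^{-j-1}B,2^{-j}B]$. At step $t$, solve (1) for $p_t$. Reserve at most one empty bin, choosing configuration $x$ with probability $\alpha_x$. This is possible because $b(p_t)\le1$.

Put the item in the smallest free slot of its class that can hold it. If there is none, the item *overflows*. Pack the overflow items separately by Next Fit, which uses at most one bin plus twice their volume divided by $B$.

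The expected number of reserved bins is $\mathbf E\sum_{s\le\tau}b(p_s)$. If $O_j$ items of class $j$ overflow, then (13) gives
$$\Phi_0(\emptyset)\le1+2\sum_j2^{-j}\,\mathbf E[O_j].\tag{14}$$

**Counting overflows.** Fix $j$, and consider only items and slots of class $j$. Let $H_t(\theta)$ be the number of overflows up to step $t$, minus the number of free slots of size at least $\theta$. Let $d_t(\theta)$ be the number of items of size at least $\theta$ arriving at step $t$, minus the number of such slots created at step $t$. After $\tau$, no items or slots appear. We claim that
$$H_t(\theta)\le\max_{\theta'\le\theta}\big[H_{t-1}(\theta')+d_t(\theta')\big].$$
Equality holds with $\theta'=\theta$, unless an item of size $y<\theta$ overflows or takes a slot of size at least $\theta$. In that case no free slot has size in $[y,\theta)$, and equality holds with $\theta'=y$.

Iterating the claim from $\theta=\infty$ gives
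$$O_j\le\max_{\theta_1\le\dots\le\theta_n}\ \sum_td_t(\theta_t).$$

To apply Lemma 4, divide $(0,1]$ into consecutive intervals of lengths $\nu'(\{y\})/M$, in increasing order of $y\in S$. Represent each item and each slot by an independent uniform point in the interval of its size, with mass $2^{-j-1}$.

A bin has fewer than $2^{j+1}$ slots of class $j$. So the item measure and the slot measure at each step both have mass at most 1. By (1), they have the same conditional mean, and its density is at most $2^{-j-1}M$. Applying Lemma 4 to each of them gives
$$2^{-j}\,\mathbf E[O_j]\le C\sqrt{2^{-j}Mn}\,\log(2n).$$
Summing over $j$ in (14) completes the proof. ∎
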